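\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}{Problem}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\tf}{\widetilde{f}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ker}{Ker}

\title{A short construction of the Bryan--Donagi surface bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bryan and Donagi that produces, for
all $g,n\geq 2$, a doubly fibered algebraic surface of signature
$\frac43 g(g-1)(n^2-1)n^{2g-3}$ over a curve of genus $g$. The case $g=2$
solves a problem of Mess. The curves come from a pair of $2\times 2$
matrices and the branched cover comes from the K\"unneth formula. No singular
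curves, Jacobians, Prym varieties or Poincar\'e bundles are needed, and
connectedness holds by construction.
\end{abstract}

\section{Introduction}

A \emph{surface bundle over a surface} is a closed oriented 4--manifold that
is a fiber bundle with closed oriented surfaces as base and fiber. Its
signature vanishes when the base is a sphere or a torus, and this prompts the
following question.

\begin{problem}[Mess, {\cite[Problem 2.18A]{Kirby}}]
How small can the base genus of a surface bundle of non-zero signature be?
\end{problem}

Bundles of non-zero signature were discovered by Kodaira \cite{Kodaira} and
Atiyah \cite{Atiyah} and studied further by Hirzebruch \cite{Hirzebruch}.
These examples realize base genus 3 (see \cite{BDS}). Bryan and Donagi
\cite{BD} showed that the answer is 2. Mapping class group methods have since
given many more bundles over a base of genus 2 \cite{Monden,BK}, but those
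methods do not supply complex structures. The purpose of this note is to give
a simpler proof of the main theorem of \cite{BD}, with all of its invariants.

\begin{thm}[Bryan--Donagi]\label{thm:main}
Let $g,n\geq 2$ be integers. There is a connected smooth complex projective
surface $X_{g,n}$ with
\[
\sigma(X_{g,n})=\tfrac43\, g(g-1)(n^2-1)n^{2g-3}
\]
which has two smooth fibrations with connected fibers:
\begin{itemize}
\item $X_{g,n}\to C$, of base genus $g$ and fiber genus $g(gn-1)n^{2g-2}+1$;
\item $X_{g,n}\to \tD$, of base genus $g(g-1)n^{2g-2}+1$ and fiber genus $gn$.
\end{itemize}
\end{thm}

The smallest case already answers the question of Mess.

\begin{cor}[Bryan--Donagi]
The surface $X_{2,2}$ has signature $16$ and is a bundle of genus $25$ curves
over a genus $2$ curve.
\end{cor}

As in \cite{BD}, the surface is a cyclic cover of a product of curves,
branched along two disjoint graphs. We also keep the idea of Bryan and Donagi
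that an elliptic quotient of $C$ lowers the exponent from $2g$ to $2g-2$;
their construction draws in turn on Gonz\'alez-D\'\i ez and Harvey \cite{GH}.
The final computation of invariants is the standard one. The simplification
lies in the rest of the argument, in two places.

First, the proof in \cite{BD} starts from a singular curve in $C\times C$,
analyzes its singularities, and normalizes it. The resulting curve $D$ may be
disconnected, which calls for a separate argument at the end. We instead
define $D$ as a Galois cover of an elliptic curve with one branch point, and
obtain $C$ as a quotient. This gives a connected instance of their curve, and
each property we need can be read off from two matrices.

Second, the root of the branch divisor is built in \cite{BD} from the norm
map of Jacobians, a proof that its kernel is connected, the Poincar\'e bundle,
and a see-saw argument. We only need to know that a root exists, and one
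congruence in homology guarantees this. Testing divisibility in homology is
the classical method of \cite{Atiyah,Hirzebruch}. It is used in \cite{BDS},
and in \cite[\S2.1]{BD} for a larger example of signature 32. The point here
is that it reaches the exact invariants of Theorem~\ref{thm:main} when it is
applied to the \emph{difference} of the two maps.

The closest later work that we know is that of Lee, L\"onne and Rollenske
\cite{LLR}, who make a construction of Catanese and Rollenske \cite{CR}
effective. They determine the least base change over which an abelian
branched cover exists, by computing an extension obstruction and the monodromy
of a bundle of punctured curves. We need neither computation. They also
consider pairs of free involutions in genus 3 \cite[Example 5.7]{LLR}. For
$g=2$ our $D$ is a genus 3 curve with an action of the dihedral group of
order 8, a curve that also appears in \cite{Polizzi}. The general principle
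that freely acting subgroups yield unramified correspondences is explained in
\cite[\S1.2]{Catanese}.

\section{The construction}\label{sec:construction}

We first find a curve $C$ of genus $g$ and two unramified maps
$f_1,f_2\colon D\to C$ that agree at no point. We then pass to a cover
$\tD\to D$ on which they agree in homology modulo $n$. The surface $X_{g,n}$
will be an $n$--fold cyclic cover of $\tD\times C$ branched along the two
graphs. Homology is taken with integer coefficients.

To define $D$ and $C$, put $\zeta=e^{2\pi i/g}$ and
\[
a=\begin{pmatrix}\zeta&0\\0&1\end{pmatrix},\qquad
b=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
c=aba^{-1}b^{-1}=\begin{pmatrix}\zeta&0\\0&\zeta^{-1}\end{pmatrix}.
\]
The group $G=\langle a,b\rangle$ consists of the $2g^2$ diagonal and
antidiagonal matrices whose two non-zero entries are $g$th roots of unity. Let
$E$ be an elliptic curve with origin $o$. The group $\pi_1(E\setminus\{o\})$
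is free on two generators whose commutator is a loop around $o$. Send these
generators to $a$ and $b$. Riemann's existence theorem then gives a connected
smooth projective curve $D$ with a $G$--action, such that $D/G=E$, the map
$D\to E$ is branched only over $o$, and the stabilizers of the points over $o$
are conjugate to $\langle c\rangle$. The only conjugates of $c$ are
$c^{\pm1}$, so
\begin{equation}\label{eq:fix}
\text{an element of $G$ with a fixed point on $D$ is diagonal of
determinant $1$.}
\end{equation}

Since $\det a^k=\zeta^k$, the group $\langle a\rangle$ of order $g$ acts
freely. Let
\[
f_1\colon D\to C=D/\langle a\rangle
\quad\text{be the quotient map, and let}\quad f_2=f_1\circ b .
\]
Both maps are unramified of degree $g$. By Riemann--Hurwitz, $D$ has Euler
characteristic $-2g^2(1-\frac1g)=g(2-2g)$, so $C$ has genus $g$. A point where
$f_1$ and $f_2$ agree would be fixed by some $a^kb$. This matrix is not
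diagonal, so by \eqref{eq:fix} there is no such point. Finally, the natural
map $\pi\colon C\to D/G=E$ satisfies $\pi f_1=\pi f_2$, because $b\in G$.

Next we define $\tD$. As $\pi f_1=\pi f_2$, the map $f_{1*}-f_{2*}$ sends
$H_1(D)$ into
\[
K=\Ker\bigl(\pi_*\colon H_1(C)\to H_1(E)\bigr).
\]
A map of non-zero degree is onto in rational homology, so
$K\cong\Z^{2g-2}$. The kernel of
\[
\pi_1(D)\longrightarrow H_1(D)\xrightarrow{\ f_{1*}-f_{2*}\ }K
\longrightarrow K/nK
\]
therefore has index dividing $n^{2g-2}$. This kernel is the fundamental group
of a closed surface of positive genus, so it maps onto $\Z$ and has subgroups
of every finite index. Choose one whose index in $\pi_1(D)$ is exactly
$n^{2g-2}$, and let $\tD\to D$ be the corresponding connected unramified
cover. The composite maps $\tf_1,\tf_2\colon\tD\to C$ are unramified of degree
\[
d=gn^{2g-2},
\]
so $\tD$ has genus $d(g-1)+1$. Their graphs $\Gamma_1,\Gamma_2$ in
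$Y=\tD\times C$ are disjoint. Moreover
\begin{equation}\label{eq:cong}
(\tf_{1*}-\tf_{2*})\,H_*(\tD)\subset nH_*(C).
\end{equation}
On $H_1$ this holds by the choice of $\tD$. On $H_0$ and $H_2$ the difference
is zero, since the curves are connected and the two maps have the same degree.

We can now construct the branched cover. The homology of a curve is free, so
the K\"unneth formula identifies the homology of a product of curves,
naturally, with the tensor product of the homologies of the factors. The graph
$\Gamma_i$ is the image of the diagonal $\Delta\subset\tD\times\tD$ under
$\mathrm{id}\times\tf_i$. Hence \eqref{eq:cong} gives
\[
[\Gamma_1]-[\Gamma_2]=\bigl(1\otimes(\tf_{1*}-\tf_{2*})\bigr)[\Delta]
\ \in\ nH_2(Y).
\]
The Kummer sequence $1\to\mu_n\to\cO_Y^*\to\cO_Y^*\to1$ yields the exact
sequence
\[
\Pic(Y)\xrightarrow{\ n\ }\Pic(Y)\xrightarrow{\ c_1\bmod n\ }H^2(Y;\Z/n),
\]
so $\cO(\Gamma_1-\Gamma_2)$ is an $n$th power. In other words, some rational
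function $\phi$ on $Y$ has divisor $\Gamma_1-\Gamma_2+nA$ for a divisor $A$.
Define $X_{g,n}$ to be the normalization of $Y$ in the field
$\CC(Y)(\phi^{1/n})$. The order of $\phi$ along $\Gamma_1$ is prime to $n$, so
this extension is cyclic of degree $n$. The surface $X_{g,n}$ is irreducible
and is finite over $Y$, so it is connected and projective.

To see that the projections to $C$ and $\tD$ are smooth, we work in local
analytic coordinates. Away from the graphs, $\phi$ is locally the $n$th power
of a meromorphic function, so $X_{g,n}\to Y$ is unramified there. Near a point
of $\Gamma_i$, since $\tf_i$ is unramified, there are coordinates $x$ on $\tD$
and $y$ on $C$ in which $\Gamma_i=\{x=y\}$. There $\phi$ is $(x-y)^{\pm1}$
times an $n$th power, and for either sign $X_{g,n}$ is given by
\[
z^n=x-y .
\]
Both $(x,z)$ and $(y,z)$ are coordinate systems on this surface. Thus
$X_{g,n}$ is smooth and both projections are submersions.

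It remains to compute the invariants. A fiber of $X_{g,n}\to C$ is an
$n$--fold cover of $\tD$ with $2d$ branch points, and a fiber of
$X_{g,n}\to\tD$ is an $n$--fold cover of $C$ with $2$ branch points. These
covers are totally ramified over each branch point, so they are connected.
Their Euler characteristics are
\[
nd(2-2g)-2d(n-1)=-2d(gn-1)
\quad\text{and}\quad
n(2-2g)-2(n-1)=2-2gn,
\]
so their genera are $d(gn-1)+1$ and $gn$ respectively.

For the signature we use Hirzebruch's formula \cite{Hirzebruch}: if $X\to Y$
is an $n$--fold cyclic cover of smooth compact complex surfaces, totally
ramified over a smooth curve $R\subset Y$ and unramified elsewhere, then
\[
\sigma(X)=n\,\sigma(Y)-\frac{n^2-1}{3n}\,R^2 .
\]
Here $\sigma(Y)=0$, since $Y$ is a product of curves, and $R$ is the disjoint
union of $\Gamma_1$ and $\Gamma_2$. The normal bundle of $\Gamma_i$ is
$\tf_i^{\,*}T_C$, so $\Gamma_i^2=d(2-2g)$. Therefore
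\begin{equation}\label{eq:sign}
\sigma(X_{g,n})=\frac{4\,d\,(g-1)(n^2-1)}{3n}.
\end{equation}
Substituting $d=gn^{2g-2}$ gives the signature and the genera stated in
Theorem~\ref{thm:main}, and the proof is complete. \qed

\subsection{Smaller examples when $g\geq3$}

When $g\geq3$, even the group $G$ can be dispensed with, by returning to the
free actions used in \cite{Atiyah,Kodaira} (see also \cite{BDS,LLR}). Replace
$E$ by a curve of genus 2, and let $\pi\colon C\to E$ be a connected
unramified cyclic cover of degree $g-1$. Then $C$ has genus $g$. Take $D=C$,
let $f_1$ be the identity, and let $f_2$ be a non-trivial deck transformation.
Once more $f_1$ and $f_2$ agree nowhere and $\pi f_1=\pi f_2$, but now $K$ has
rank $2g-4$. The rest of the proof applies with $d$ equal to any positive
multiple of $n^{2g-4}$. The choice $d=gn^{2g-2}$ gives the invariants of
Theorem~\ref{thm:main} again. By \eqref{eq:sign}, the choice $d=n^{2g-4}$
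gives a surface of signature $\frac43(g-1)(n^2-1)n^{2g-5}$, which is smaller
by a factor of $gn^2$. It still has one fibration of base genus $g$ and
another of fiber genus $gn$.

\end{document}
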